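\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Env}{\mathcal{P}}
\newcommand{\Loc}{\mathcal{S}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\inft}{\mathfrak{m}}
\newcommand{\Weyl}[1]{\mathcal{W}_{#1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\herm}{\mathrm{h}}
\newcommand{\set}[2]{\{\,#1 \mid #2\,\}}
\newcommand{\size}[1]{\lvert #1\rvert}
\setlist[enumerate]{label=\textit{\roman*.)},ref=\textit{\roman*.)}}

\newtheorem{lemma}{Lemma}
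\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{corollaryNN}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{Baer orderings without valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a skew field with involution that carries a non-archimedean Baer ordering but no
nontrivial $^*$-valuation. Morandi and Wadsworth had shown, answering a question of Holland, that the
finite elements of a Baer ordering need not form the ring of a valuation, but in their examples a
larger subring does. In our example there is no $^*$-valuation left to fall back on. It is the skew
field of fractions of a simple Noetherian $^*$-algebra, namely a quantum torus crossed with a
hyperbolic automorphism. The same construction embeds every Baer ordered complex $^*$-field into one
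whose finite elements lie in the ring of no nontrivial valuation. In the opposite direction, we prove
that on the skew fields attached to nilpotent Lie algebras, including all Weyl skew fields, every Baer
ordering does give rise to a nontrivial real-valued $^*$-valuation.
\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $\NN$ is the set of positive integers, and algebras are associative, unital, and defined
over $\CC$. By a \emph{$^*$-algebra} we mean an algebra $\A$ with an antilinear involution
$a\mapsto a^*$ that reverses products, and we put $\A_\herm \coloneqq \set{a\in\A}{a=a^*}$. Elements of
$\A_\herm$ are \emph{hermitian}, and invertible elements with $u^*=u^{-1}$ are \emph{unitary}.
A \emph{$^*$-field} is a $^*$-algebra that is a division ring; it need not be commutative.

A \emph{Baer ordering} of a $^*$-algebra $\A$ is a subset $P$ of $\A_\herm\setminus\{0\}$ such that
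\begin{equation}
  \label{eq:baer}
  1\in P,\qquad P+P\subseteq P,\qquad P\cup -P=\A_\herm\setminus\{0\},\qquad
  x^*Px\subseteq P\quad\text{for all }x\in\A\setminus\{0\}.
\end{equation}
We write $a<b$ if $b-a\in P$. This notion goes back to Baer \cite{baer}. It is what one needs in order
to speak of positive definite hermitian forms over a $^*$-field, see
\cite{holland:squareRoots, holland:soler}. In the language of noncommutative real algebraic geometry
\cite{schmuedgen}, $P\cup\{0\}$ is a quadratic module that gives a sign to every hermitian element.
The \emph{order ring} of a Baer ordering $P$ of a $^*$-field $D$ is its set of finite elements,
\begin{equation}
  \Ord_P \coloneqq \set{x\in D}{x^*x\le\lambda\text{ for some }\lambda\in\RR},
\end{equation}
and $P$ is \emph{archimedean} if $\Ord_P=D$.

A \emph{valuation} of $D$ is a homomorphism $v$ from $D^\times \coloneqq D\setminus\{0\}$ to a totally
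ordered group (written additively, but possibly nonabelian) such that $v(x+y)\ge\min\{v(x),v(y)\}$,
where $v(0)\coloneqq\infty$. It is \emph{trivial} if it vanishes on $D^\times$, and it is a
\emph{$^*$-valuation} if $v(x^*)=v(x)$ for all $x\in D$. Its \emph{ring} $\set{x\in D}{v(x)\ge0}$ is
\emph{invariant}, i.e., stable under all inner automorphisms of $D$.

The finite elements of an ordered commutative field form the ring of a valuation. This is the starting
point of the Baer--Krull theorem and of the local-global principle of Br\"ocker and Prestel, see
\cite{prestel}. Holland \cite{holland:valuations} set out to transfer these methods to $^*$-fields.
The order ring of a Baer ordering still contains $x$ or $x^{-1}$ for every $x\in D^\times$, but his work
left open whether it is always invariant. Morandi and Wadsworth \cite{morandi.wadsworth} showed that it
is not, using division algebras of finite dimension over their centers. In such examples, however, the
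order ring only has to be enlarged. What remains of Holland's question is therefore the existence problem:
\begin{quote}
  \emph{Does every $^*$-field with a non-archimedean Baer ordering admit a nontrivial $^*$-valuation?}
\end{quote}
The answer is yes, and the valuation can even be chosen nonnegative on $\Ord_P$, in the following situations:
\begin{itemize}
  \item $D$ is commutative (Baer orderings are then the semiorderings of Prestel \cite{prestel});
  \item $D$ has finite dimension over its center (here $\Ord_P$ lies in the ring of a nontrivial
    valuation, see Brungs and Gr\"ater \cite{brungs.graeter});
  \item $P$ is a \emph{$^*$-ordering}, i.e., $ab+ba\in P$ for all $a,b\in P$ (here $\Ord_P$ itself is
    invariant, see \cite{holland:strong, marshall}).
\end{itemize}
Craven's survey \cite{craven} gives an account of this theory. We are not aware of an earlier answer
for general Baer orderings in infinite dimension. It turns out to be negative:

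\begin{corollaryNN}
  There is a $^*$-field $D$, generated as a division ring by $\CC$ and two further elements, with the
  following properties:
  \begin{enumerate}
    \item $D$ has a non-archimedean Baer ordering.
    \item Every $^*$-valuation of $D$ is trivial.
  \end{enumerate}
\end{corollaryNN}
We have built $\CC$ into the definition of a $^*$-field for convenience; a counterexample of this kind
is of course also one among general division rings with involution. Note that the second property
concerns all $^*$-valuations, whether or not they are related to an ordering.

The Corollary is the case $K=\CC$ of our main Theorem~\ref{theorem:main}, which extends an arbitrary
Baer ordered $^*$-field $K$ to one whose order ring lies in the ring of no nontrivial valuation.
Its proof has to reconcile two demands. A Baer ordering needs infinitely large elements, while a
$^*$-valuation must be unable to detect them. We achieve this with a unitary element that rescales the
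exponents of the large elements. The resulting action of a group of affine maps is familiar from the
non-invariant chain domains of Dubrovin and Mathiak \cite{dubrovin, mathiak}, see also
\cite{brungs.dubrovin}, and we take this idea from there. The ordering itself does not come from
lifting an ordering along a valuation, which is the usual method and is not available here.
It is read off from a symmetric normal form.

The algebra in our example grows exponentially. For the skew fields that come from nilpotent Lie
algebras we prove in Theorem~\ref{theorem:nilpotent} that every Baer ordering yields a nontrivial
$^*$-valuation, which adds a fourth entry to the list above. This combines the structure theory of
Dixmier \cite{dixmier}, in the $^*$-algebraic form due to Schmitt and Sch\"otz \cite{schmitt.schoetz},
with a counting argument modelled on Plante's construction of invariant measures \cite{plante}.
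We do not decide whether polynomial growth alone is sufficient.

In Section~\ref{sec:orderring} we collect the basic properties of order rings and state
Theorem~\ref{theorem:main}. Section~\ref{sec:extension} provides three ways of extending a Baer
ordering to a larger algebra, of which Theorem~\ref{theorem:scale} is the essential one.
Section~\ref{sec:crossed} introduces the crossed product, and Section~\ref{sec:proof} puts the pieces
together. The last Section~\ref{sec:nilpotent} treats nilpotent Lie algebras.

\section{Order rings and \texorpdfstring{$^*$}{*}-valuations} \label{sec:orderring}
Let $P$ be a Baer ordering of a $^*$-algebra $\A$. By \eqref{eq:baer}, $P$ contains $x^*x$ for all
$x\neq0$ and is stable under multiplication with positive real numbers. Its intersection with a
$^*$-subalgebra is again a Baer ordering. If $\A=D$ is a $^*$-field, then we write
\begin{equation}
  \inft_P \coloneqq \set{x\in D}{x^*x\le\varepsilon\text{ for all real }\varepsilon>0}
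\end{equation}
for the set of \emph{infinitesimal} elements. The next proposition is due to Holland
\cite{holland:valuations}. Its proof is short in the complex case, so we include it.

\begin{proposition} \label{proposition:orderring}
  Let $P$ be a Baer ordering of a $^*$-field $D$.
  \begin{enumerate}
    \item \label{item:orderring:ring} $\Ord_P$ is a $^*$-subalgebra of $D$ and $\inft_P$ is a proper $^*$-ideal of $\Ord_P$.
    \item \label{item:orderring:total} If $x\in D\setminus\Ord_P$, then $x^{-1}\in\inft_P$.
    \item \label{item:orderring:residue} $\Ord_P=\CC\oplus\inft_P$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $\lambda,\mu>0$ be real, and suppose $x^*x\le\lambda$ and $y^*y\le\mu$. Then
  $(xy)^*(xy)\le\lambda y^*y\le\lambda\mu$ and $(x+y)^*(x+y)\le2x^*x+2y^*y\le2\lambda+2\mu$. The identity
  \[
    \lambda(\lambda-xx^*)=(\lambda-xx^*)^2+x(\lambda-x^*x)x^*
  \]
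  shows $xx^*\le\lambda$. These three estimates give part~\ref{item:orderring:ring}.
  If $x\notin\Ord_P$, then $x^*x>\lambda$ for all $\lambda>0$, hence $1>\lambda(x^{-1})^*x^{-1}$.
  This is part~\ref{item:orderring:total}.

  For part~\ref{item:orderring:residue} it suffices to decompose hermitian $h\in\Ord_P$. For $\lambda>0$ the identities
  \begin{align*}
    2\lambda(\lambda\pm h)&=(\lambda\pm h)^2+(\lambda^2-h^2),\\
    2\lambda(\lambda^2-h^2)&=(\lambda+h)(\lambda-h)(\lambda+h)+(\lambda-h)(\lambda+h)(\lambda-h)
  \end{align*}
  show that $h^2\le\lambda^2$ is equivalent to $-\lambda\le h\le\lambda$. So
  $c\coloneqq\sup\set{\lambda\in\RR}{\lambda\le h}$ is a real number. As the order is total,
  $-\varepsilon\le h-c\le\varepsilon$ for all $\varepsilon>0$, and therefore $h-c\in\inft_P$.
\end{proof}
In particular, $P$ is archimedean only if $D=\CC$.

\begin{definition}
  A valuation $v$ of a $^*$-field $D$ is \emph{weakly compatible} with a Baer ordering $P$ of $D$ if
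  $v(x)\ge0$ for all $x\in\Ord_P$.
\end{definition}

\begin{proposition} \label{proposition:valuation}
  Let $v$ be a valuation of a $^*$-field $D$.
  \begin{enumerate}
    \item \label{item:valuation:unitary} If $v$ is a $^*$-valuation, then $v$ vanishes on all unitary elements and on $\CC^\times$.
    \item \label{item:valuation:star} If $v$ is weakly compatible with a Baer ordering, then $v$ is a $^*$-valuation.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Part~\ref{item:valuation:unitary}: For unitary $u$ we have $v(u)=v(u^{-1})=-v(u)$, so $v(u)=0$.
  Every $c\in\CC^\times$ is a finite sum of complex numbers of modulus $1$, so $v(c)\ge0$. The same
  holds for $c^{-1}$.

  Part~\ref{item:valuation:star}: Let $V\supseteq\Ord_P$ be the ring of $v$. Then $V^*$ is also a
  subring containing $\Ord_P$. If there were $x\in V\setminus V^*$, then $x^*\in V^*\setminus V$.
  By Proposition~\ref{proposition:orderring}, either $x\in x^*\Ord_P\subseteq V^*$ or
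  $x^*\in x\Ord_P\subseteq V$, which is absurd. Thus $V=V^*$. For $x,y\in D^\times$ it follows that
  \[
    v(x)\ge v(y)\iff y^{-1}x\in V\iff x^*(y^*)^{-1}\in V\iff v(x^*)\ge v(y^*).
  \]
  With $y=x^*$ this says that $v(x)\ge v(x^*)$ is equivalent to $v(x^*)\ge v(x)$, so the two values agree.
\end{proof}
The customary notion of compatibility asks of a $^*$-valuation that $0<a\le b$ imply $v(a)\ge v(b)$.
This implies weak compatibility, because $x^*x\le\lambda$ then gives $2v(x)\ge v(\lambda)=0$.
We can now state the main result.

\begin{theorem} \label{theorem:main}
  Let $P$ be a Baer ordering of a $^*$-field $K$. There are a $^*$-field $D$, which contains $K$ as a
  $^*$-subalgebra and is generated as a division ring by $K$ and two further elements, and a Baer
  ordering $Q$ of $D$ such that:
  \begin{enumerate}
    \item \label{item:main:ordering} $Q\cap K=P$, and $Q$ is not archimedean.
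    \item \label{item:main:star} Every $^*$-valuation of $D$ that vanishes on $K^\times$ is trivial.
    \item \label{item:main:compatible} Every valuation of $D$ that is weakly compatible with $Q$ is trivial.
  \end{enumerate}
\end{theorem}
For $K=\CC$, the condition in part~\ref{item:main:star} is automatic by
Proposition~\ref{proposition:valuation}, and we obtain the Corollary from the introduction.

Here is the plan of the proof. We construct a simple $^*$-algebra $\A$ that is spanned over $K$ by
products of hermitian units $t_m$ and powers of a unitary $u$. The relations force a $^*$-valuation to
vanish on all these units, and simplicity then forces it to be trivial. In order to define a Baer
ordering we allow rational indices $m$. Every element then becomes a unique sum of terms
$t_m\,f_m(u)\,t_m$, and the sign of a hermitian element will be the sign of its leading coefficient
$f_m$ near $u=1$.

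\section{Extension of Baer orderings} \label{sec:extension}
We begin with two standard constructions, compare \cite{holland:squareRoots, craven.smith}.
For a $^*$-algebra $\C$, the algebra $\C[[s]]$ of formal power series in a central hermitian variable
$s$ is again a $^*$-algebra.

\begin{lemma} \label{lemma:series}
  Let $P$ be a Baer ordering of $\C$. The hermitian elements of $\C[[s]]$ whose lowest nonzero
  coefficient lies in $P$ form a Baer ordering of $\C[[s]]$.
\end{lemma}
\begin{proof}
  All coefficients of a hermitian series are hermitian, and lowest coefficients in $P$ cannot cancel in a
  sum. If $h$ and $x$ have lowest coefficients $b\in P$ and $c\neq0$, then $x^*hx$ has lowest
  coefficient $c^*bc\in P$.
\end{proof}

A Noetherian domain $\A$ has a skew field of fractions $D$: all elements of $D$ have the form $ac^{-1}$
and also the form $c^{-1}a$ with $a,c\in\A$, and any two nonzero elements of $\A$ have a nonzero common
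right multiple \cite[Ch.~2]{mcconnell.robson}. If $\A$ is a $^*$-algebra, then its involution extends
uniquely to $D$.

\begin{lemma} \label{lemma:ore}
  Let $\A$ be a $^*$-algebra that is a Noetherian domain, and $D$ its skew field of fractions.
  Every Baer ordering $P$ of $\A$ extends to a Baer ordering of $D$.
\end{lemma}
\begin{proof}
  Let $Q$ be the set of all $h\in D_\herm$ such that $c^*hc\in P$ for some $c\in\A\setminus\{0\}$;
  we call $c$ a witness for $h$. Nonzero right multiples of a witness are witnesses, so two elements of $Q$
  have a common one. Hence $Q+Q\subseteq Q$. Clearly $P\subseteq Q$ and $0\notin Q$.
  If $h=ac^{-1}$ is hermitian and nonzero, then $c^*hc=c^*a\in P\cup-P$, so $h\in Q\cup-Q$.
  Finally, let $c$ be a witness for $h$ and $x\in D^\times$. Write $c^{-1}x=bd^{-1}$ with
  $b,d\in\A\setminus\{0\}$. Then $d^*(x^*hx)d=b^*(c^*hc)b\in P$, so $x^*hx\in Q$.
  As $P$ already gives a sign to all of $\A_\herm\setminus\{0\}$, we have $Q\cap\A=P$.
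\end{proof}

The third construction resembles the ordering of polynomials by their leading coefficients.
However, we do not assume that leading terms are multiplicative.

\begin{definition} \label{definition:scale}
  Let $\B$ be a $^*$-subalgebra of a $^*$-algebra $\A$ and $\Gamma$ a totally ordered abelian group.
  A \emph{scale} of $\A$ over $\B$ is a family $(t_\gamma)_{\gamma\in\Gamma}$ of invertible hermitian
  elements of $\A$ with $t_0=1$ and $t_\gamma t_\delta\in\CC^\times t_{\gamma+\delta}$ such that:
  \begin{enumerate}
    \item \label{item:scale:sum} $\A=\bigoplus_{\gamma\in\Gamma}\B\,t_\gamma$ and
      $\A=\bigoplus_{\gamma\in\Gamma}t_\gamma\,\B\,t_\gamma$ as vector spaces.
    \item \label{item:scale:lower} $t_\gamma\,\B\subseteq\sum_{\eta<0}\B\,t_\eta$ whenever $\gamma<0$.
    \item \label{item:scale:mean} $t_\gamma\,\B\,t_\delta\subseteq\sum_{\eta<\delta}t_\eta\,\B\,t_\eta$ whenever $\gamma<\delta$.
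  \end{enumerate}
\end{definition}
Given a scale, every $h\in\A$ is a finite sum $h=\sum_\gamma t_\gamma b_\gamma t_\gamma$ with unique
$b_\gamma\in\B$. If $h\neq0$, then its \emph{leading coefficient} is the nonzero $b_\gamma$ with the
largest index $\gamma$.

\begin{theorem} \label{theorem:scale}
  Let $(t_\gamma)_{\gamma\in\Gamma}$ be a scale of $\A$ over $\B$ and $P$ a Baer ordering of $\B$.
  Then the set $Q$ of all nonzero hermitian elements of $\A$ with leading coefficient in $P$ is a Baer
  ordering of $\A$, and $Q\cap\B=P$.
\end{theorem}
\begin{proof}
  By uniqueness, the coefficients $b_\gamma$ of a hermitian element are hermitian. So
  $Q\cup-Q=\A_\herm\setminus\{0\}$. It is also clear that $Q+Q\subseteq Q$ and $Q\cap\B=P$.
  We have to show that $x^*hx\in Q$ for all $h\in Q$ and $x\in\A\setminus\{0\}$.

  For $\delta\in\Gamma$ put $L_\delta\coloneqq\sum_{\eta<\delta}\B t_\eta$ and
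  $S_\delta\coloneqq\sum_{\eta<\delta}t_\eta\B t_\eta$. The space $S_\delta$ is stable under the
  involution. Condition~\ref{item:scale:mean} and its adjoint therefore give
  \begin{equation}
    \label{eq:crossterms}
    t_\alpha\,\B\,t_\beta\subseteq S_\delta\qquad\text{whenever }\alpha\le\delta,\ \beta\le\delta,
    \text{ and }(\alpha,\beta)\neq(\delta,\delta).
  \end{equation}
  Now write $h=\sum_{\eta\le\gamma}t_\eta b_\eta t_\eta$ with $b_\gamma\in P$.
  As $t_\gamma x\neq0$, there are $\delta\in\Gamma$ and $c\in\B\setminus\{0\}$ with
  $t_\gamma x\in ct_\delta+L_\delta$. For $\eta<\gamma$, the element $t_\eta x$ is a scalar multiple of
  $t_{\eta-\gamma}(t_\gamma x)$, so by condition~\ref{item:scale:lower},
  \[
    t_\eta x\in\sum_{\beta\le\delta}t_{\eta-\gamma}\,\B\,t_\beta
    \subseteq\sum_{\beta\le\delta}\,\sum_{\alpha<0}\B\,t_{\alpha+\beta}\subseteq L_\delta.
  \]
  Together with \eqref{eq:crossterms} this yields
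  \[
    x^*hx=\sum_{\eta\le\gamma}(t_\eta x)^*\,b_\eta\,(t_\eta x)\in t_\delta\,(c^*b_\gamma c)\,t_\delta+S_\delta.
  \]
  Hence $x^*hx$ has leading coefficient $c^*b_\gamma c\in P$.
\end{proof}

\section{A crossed product of the quantum torus} \label{sec:crossed}
In this section we fix a $^*$-field $K$. For $m,n\in\QQ^2$ we put
\begin{equation}
  \omega(m,n)\coloneqq m_1n_2-m_2n_1,\qquad
  M\coloneqq\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
  \ell(m)\coloneqq\varphi\,m_1+m_2,
\end{equation}
where $\varphi\coloneqq(1+\sqrt5)/2$. The matrix $M$ has determinant $1$, so it preserves $\omega$.
Its eigenvalues are $\varphi^{\pm2}$, and $M-1$ has determinant $-1$. Moreover, $\ell$ is injective on
$\QQ^2$, and $\varphi^2=\varphi+1$ gives
\begin{equation}
  \label{eq:eigen}
  \ell(Mm)=\varphi^2\,\ell(m)\qquad\text{for all }m\in\QQ^2.
\end{equation}
We order $\QQ^2$ by declaring $m<n$ if $\ell(m)<\ell(n)$.

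\begin{definition} \label{definition:crossed}
  Let $\widehat\A$ be the algebra with $K$-basis $(t_mu^k)_{m\in\QQ^2,\,k\in\ZZ}$ in which $t_m$ and $u$
  commute with $K$, $t_0=1$, and
  \begin{equation}
    \label{eq:relations}
    t_mt_n=\E^{\I\omega(m,n)}\,t_{m+n}\qquad\text{and}\qquad u\,t_m\,u^{-1}=t_{Mm}.
  \end{equation}
  We extend the involution of $K$ by $t_m^*\coloneqq t_m$ and $u^*\coloneqq u^{-1}$. We write $\A$ for
  the $K$-span of all $t_mu^k$ with $m\in\ZZ^2$, and $\T$ for the $K$-span of all $t_m$ with $m\in\ZZ^2$.
\end{definition}
The first relation defines a twisted group algebra because $\omega$ is bilinear, and
$t_m\mapsto t_{Mm}$ is an automorphism of it because $M$ preserves $\omega$. So $\widehat\A$ is a skew
Laurent polynomial ring. The involution respects \eqref{eq:relations} because $\omega$ is real and
antisymmetric. Clearly $\T\subseteq\A$ are $^*$-subalgebras of $\widehat\A$.

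\begin{proposition} \label{proposition:simple}
  The algebra $\A$ is a simple Noetherian domain. It is generated by $K$, $t_{(0,1)}^{\pm1}$, and $u^{\pm1}$.
\end{proposition}
\begin{proof}
  One obtains $\A$ from $K$ by three successive skew Laurent extensions, so $\A$ is a Noetherian domain
  \cite[Ch.~1]{mcconnell.robson}. The vectors $(0,1)$ and $M(0,1)=(1,1)$ form a basis of $\ZZ^2$, which
  gives the claim about generators. For simplicity we use the usual shortest-element argument,
  compare \cite{jordan}.

  First let $I$ be a nonzero ideal of $\T$, and choose $x\in I\setminus\{0\}$ with as few terms as possible.
  Suppose $t_m$ and $t_{m'}$ both occur in $x$, where $m\neq m'$. Choose $n\in\ZZ^2$ with
  $\omega(n,m-m')\neq0$. We have $t_nt_mt_n^{-1}=\E^{2\I\omega(n,m)}t_m$, and $\E^{2\I j}\neq1$ for all
  $j\in\ZZ\setminus\{0\}$. So $t_nxt_n^{-1}-\E^{2\I\omega(n,m')}x$ is a nonzero element of $I$ with fewer
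  terms, which is impossible. Thus $x$ is a single term, hence invertible, and $\T$ is simple.

  Now let $I$ be a nonzero ideal of $\A$. Choose the least $N\ge0$ for which the set $I_N$ of all
  elements of $I$ of the form $x=\sum_{k=0}^Nx_ku^k$ with $x_k\in\T$ is not $\{0\}$. By minimality,
  $x_0\neq0$ and $x_N\neq0$ for all $x\in I_N\setminus\{0\}$. The coefficients $x_0$ of the elements of
  $I_N$ form a nonzero ideal of $\T$, so there is $x\in I_N$ with $x_0=1$. For $n\in\ZZ^2$, the element
  $t_nx-xt_n\in I_N$ has no constant coefficient and therefore vanishes. In particular,
  $t_nx_N=x_Nt_{M^Nn}$. The finite nonempty set $Z\subseteq\ZZ^2$ of indices occurring in $x_N$ thus
  satisfies $Z+n=Z+M^Nn$, and so $M^Nn=n$. As this holds for all $n$, we get $N=0$ and $1=x\in I$.
\end{proof}

\begin{proposition} \label{proposition:scale}
  The family $(t_m)_{m\in\QQ^2}$ is a scale of $\widehat\A$ over $\B\coloneqq K[u,u^{-1}]$.
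\end{proposition}
\begin{proof}
  By \eqref{eq:relations}, $t_mu^k=u^kt_{M^{-k}m}$. So $\widehat\A=\bigoplus_m\B t_m$, and
  condition~\ref{item:scale:lower} of Definition~\ref{definition:scale} holds because $M^{-k}$ preserves
  the order by \eqref{eq:eigen}. Next,
  \begin{equation}
    \label{eq:sandwich}
    t_m\,u^k\,t_n\in\CC^\times\,u^k\,t_{M^{-k}m+n}\qquad\text{for all }m,n\in\QQ^2\text{ and }k\in\ZZ.
  \end{equation}
  The rational matrix $M^{-k}+1$ has positive eigenvalues and therefore acts bijectively on $\QQ^2$.
  Taking $m=n$ in \eqref{eq:sandwich}, we see that the elements $t_mu^kt_m$ form a $K$-basis of
  $\widehat\A$. This completes the proof of condition~\ref{item:scale:sum}.

  Finally, let $m<n$ and define $\eta\in\QQ^2$ by $(M^{-k}+1)\eta=M^{-k}m+n$. By \eqref{eq:sandwich},
  $t_mu^kt_n$ is a scalar multiple of $t_\eta u^kt_\eta$, and by \eqref{eq:eigen},
  \[
    \ell(\eta)=\frac{\varphi^{-2k}\,\ell(m)+\ell(n)}{\varphi^{-2k}+1}<\ell(n).
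  \]
  This is condition~\ref{item:scale:mean}.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}
We keep the notation of Section~\ref{sec:crossed} and write $D$ for the skew field of fractions of $\A$.

\begin{lemma} \label{lemma:monomials}
  Every $^*$-valuation $v$ of $D$ vanishes on $t_mu^k$ for all $m\in\ZZ^2$ and $k\in\ZZ$.
\end{lemma}
\begin{proof}
  By Proposition~\ref{proposition:valuation}, $v$ vanishes on $u$ and on $\CC^\times$. The first relation
  in \eqref{eq:relations} then shows that $m\mapsto v(t_m)$ is a group homomorphism on $\ZZ^2$, and the
  second one shows $v(t_{Mm})=v(t_m)$. So this homomorphism vanishes on $(M-1)\ZZ^2=\ZZ^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  By Proposition~\ref{proposition:simple}, $D$ is generated as a division ring by $K$, $t_{(0,1)}$, and $u$.

  Part~\ref{item:main:ordering}: The substitution $u\mapsto\E^{\I s}$ is a morphism of $^*$-algebras from
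  $\B=K[u,u^{-1}]$ to $K[[s]]$. It is injective, since the series $\E^{\I ks}$ with $k\in\ZZ$ are linearly
  independent over $\CC$ and hence over $K$. By Lemma~\ref{lemma:series}, $P$ thus extends to a Baer
  ordering of $\B$. By Proposition~\ref{proposition:scale} and Theorem~\ref{theorem:scale}, it extends
  further to $\widehat\A$. We restrict this ordering to $\A$, and Lemma~\ref{lemma:ore} extends the
  restriction to a Baer ordering $Q$ of $D$ with $Q\cap K=P$. If $m\in\ZZ^2$ and $m>0$, then
  $t_m^*t_m-\lambda$ has leading coefficient $1$ for every $\lambda\in\RR$. So $t_m\notin\Ord_Q$.

  Part~\ref{item:main:star}: Let $v$ be a $^*$-valuation that vanishes on $K^\times$. By
  Lemma~\ref{lemma:monomials}, $v$ is nonnegative on $\A$. Therefore $\set{a\in\A}{v(a)>0}$ is a proper
  ideal of $\A$, and it is zero by Proposition~\ref{proposition:simple}. So $v$ vanishes on
  $\A\setminus\{0\}$ and hence on $D^\times$.

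  Part~\ref{item:main:compatible}: Let $v$ be weakly compatible with $Q$. Then $v$ is a $^*$-valuation by
  Proposition~\ref{proposition:valuation}. Choose $m\in\ZZ^2$ with $m<0$. For $c\in K^\times$, the element
  $1-(ct_m)^*(ct_m)=1-t_m\,c^*c\,t_m$ has leading coefficient $1$, so $ct_m\in\Ord_Q$. By
  Lemma~\ref{lemma:monomials}, $v(c)=v(ct_m)\ge0$. The same applies to $c^{-1}$. Thus $v$ vanishes on
  $K^\times$, and part~\ref{item:main:star} shows that $v$ is trivial.
\end{proof}

\begin{remark}
  The skew field $D$ does have valuations that ignore the involution, e.g., the $u$-adic one.
  It is also easy to get rid of all $^*$-valuations if one gives up the ordering. For this, take the simple
  algebra $\T$ with $K=\CC$, declare the $t_m$ to be unitary, and argue as in
  part~\ref{item:main:star}. But that skew field has no Baer ordering: its order ring would contain $\T$,
  so by Proposition~\ref{proposition:orderring} there would be an algebra morphism $\T\to\CC$.
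  In Definition~\ref{definition:crossed}, the $t_m$ are hermitian and hence may be infinite, and
  it is the unitary $u$ that hides this from all $^*$-valuations.
\end{remark}

\section{Skew fields of nilpotent Lie algebras} \label{sec:nilpotent}
For $r\ge0$ we write $\Weyl{r}$ for the Weyl algebra with hermitian generators
$p_1,\dots,p_r,q_1,\dots,q_r$, where $[p_j,q_j]=-\I$ and all other pairs of generators commute.
A $^*$-algebra is \emph{formally real} if $\sum_ja_j^*a_j=0$ implies that all $a_j$ vanish.

Let $\Env$ be a prime $^*$-algebra that is generated by a finite-dimensional nilpotent Lie subalgebra
which is stable under the involution. Let $\R$ be the localization of $\Env$ at its nonzero central
elements, and $\KK$ the center of $\R$. We use the following result of Schmitt and Sch\"otz
\cite[Prop.~30 and Thm.~20]{schmitt.schoetz}, which is a $^*$-algebraic version of
\cite[Thm.~4.7.9]{dixmier}: $\KK$ is the field of fractions of the center of $\Env$, it is formally real
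if $\Env$ is, and for some $r\ge0$ there is a $\KK$-linear isomorphism of $^*$-algebras
\begin{equation}
  \label{eq:structure}
  \R\cong\KK\otimes_\CC\Weyl{r}.
\end{equation}
We identify both sides. Being a Weyl algebra over a field of characteristic $0$, $\R$ is a simple
Noetherian domain. Its skew field of fractions $D$ is also the one of $\Env$. Note that $\KK$ is a finitely
generated field extension of $\CC$. Indeed, the coefficients of finitely many generators of $\Env$
generate a subfield $\KK_0$ with $\Env\subseteq\KK_0\otimes\Weyl{r}$, and $\KK_0$ contains the center of
$\Env$. Examples for $\Env$ are the Weyl algebras and the complex universal enveloping algebras of
finite-dimensional nilpotent real Lie algebras.

\begin{theorem} \label{theorem:nilpotent}
  Assume $\Env\neq\CC$. Then every Baer ordering $P$ of $D$ is weakly compatible with a nontrivial
  $^*$-valuation $v\colon D^\times\to\RR$.
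\end{theorem}
We fix $P$ for the proof and prepare it with three lemmas. The \emph{size} of $x\in D$ is the right
$\Ord_P$-module $\size{x}\coloneqq x\Ord_P$. By Proposition~\ref{proposition:orderring}, sizes are
totally ordered by inclusion, which we denote by $\le$. The group $D^\times$ acts on
$X\coloneqq\set{\size{x}}{x\in D^\times}$ by the order automorphisms $y\size{x}\coloneqq\size{yx}$.
Nonzero complex factors do not change sizes, and $\size{x+y}\le\max\{\size{x},\size{y}\}$, with equality if
$\size{x}\neq\size{y}$. Consequently, nonzero elements of pairwise different sizes are linearly
independent over $\CC$.

The ring $\Ord_P\cap\KK$ is a valuation ring of $\KK$ that contains $\CC$, so it has finite rank
\cite[Sec.~3.4]{engler.prestel}. Hence there is $z\in\KK^\times$ with $\size{z}\ge\size{1}$ such that every
$c\in\KK$ satisfies $\size{c}\le\size{z^n}$ for some $n\in\NN$. We choose $t$ to be an element of largest
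size among $z,p_1,\dots,p_r,q_1,\dots,q_r$. Then
\begin{equation}
  \size{t}>\size{1}.
\end{equation}
Otherwise $\R\subseteq\Ord_P$, and the quotient map $\Ord_P\to\Ord_P/\inft_P=\CC$ would be injective on the
simple algebra $\R\neq\CC$. In particular, the sizes $\size{t^k}$ increase strictly with $k\in\ZZ$.
Let $\Loc$ be the subalgebra of $D$ generated by $\R$ and $t^{-1}$.

\begin{lemma} \label{lemma:growth}
  The algebra $\Loc$ has the following properties:
  \begin{enumerate}
    \item \label{item:growth:simple} $\Loc$ is simple.
    \item \label{item:growth:growth} For finite $F\subseteq\Loc$, the dimension of the $\CC$-span of all
      products of $m$ elements of $F$ is bounded by a polynomial in $m$.
    \item \label{item:growth:generic} For $y\in\Loc\setminus\{0\}$, the size $\size{t^{-k}yt^k}$ is the same
      for all but finitely many $k\in\ZZ$.
  \end{enumerate}
\end{lemma}
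\begin{proof}
  If $t=z$, then $\Loc=\R$. Otherwise $t$ is one of the generators of $\Weyl{r}$. Its conjugate generator
  $s$ then satisfies $st^k=t^ks\pm\I kt^{k-1}$ for all $k\in\ZZ$, and all other generators commute with $t$.
  In both cases $\Loc$ is spanned over $\KK$ by ordered monomials in the generators of $\Weyl{r}$,
  where in the second case $t$ stands on the left and may have a negative exponent.
  So for every $y\in\Loc$ there is $N$ with $t^Ny\in\R$, and part~\ref{item:growth:simple} follows from
  simplicity of $\R$.

  Define the length of an ordered monomial as the sum of the absolute values of its exponents. By the
  commutation rules, a product of monomials of lengths $a$ and $b$ is a $\CC$-linear combination of monomials
  of length at most $a+b$. The number of monomials of bounded length grows polynomially, and so does the
  algebra generated by the finitely many commuting coefficients of the elements of $F$. This proves
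  part~\ref{item:growth:growth}.

  The derivation $\partial\colon y\mapsto yt-ty$ is locally nilpotent on $\Loc$ and commutes with left
  multiplication by $t$. Therefore
  \begin{equation}
    \label{eq:conjugation}
    t^{-k}yt^k=\sum_{j\ge0}\binom{k}{j}\,t^{-j}\,\partial^j(y)\qquad\text{for all }k\in\ZZ,
  \end{equation}
  which is a polynomial in $k$. Its values span a nonzero finite-dimensional space $V$. Only finitely many
  sizes occur in $V$, and the elements that do not have the largest one form a proper subspace $V'$.
  The induced polynomial map $\ZZ\to V/V'$ is not zero, so it has only finitely many zeros.
  This is part~\ref{item:growth:generic}.
\end{proof}

\begin{lemma} \label{lemma:cofinal}
  For every $x\in D^\times$ there is $C\in\NN$ such that
  $\size{t^{k-C}}\le\size{xt^k}\le\size{t^{k+C}}$ for all $k\in\ZZ$.
\end{lemma}
\begin{proof}
  The elements $x\in D$ that satisfy the upper bound for some $C$ form a subalgebra, which contains
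  $t^{\pm1}$. If $x$ is a generator of $\Weyl{r}$, then $\partial(x)\in\CC$, so
  \eqref{eq:conjugation} gives $\size{t^{-k}xt^k}\le\size{t}$ and the upper bound holds with $C=1$.
  If $x\in\KK$, choose $n$ with $\size{x}\le\size{z^n}$. As $z$ is central and $\size{z}\le\size{t}$, we have
  $\size{z^n}\le\size{t^n}$ by induction, and so $\size{xt^k}=\size{t^kx}\le\size{t^{k+n}}$.
  Thus the upper bound holds on $\Loc$.

  Let $x\in\Loc\setminus\{0\}$. By Lemma~\ref{lemma:growth}, there is a finite sum $\sum_ia_ixb_i=1$ with
  $a_i,b_i\in\Loc\setminus\{0\}$. Choose $C$ such that the upper bound holds for all $a_i$ and $b_i$.
  For each $k$ there is $i$ with
  \[
    \size{t^k}\le\size{a_ixb_it^k}\le\size{a_ixt^{k+C}}.
  \]
  If $\size{xt^{k+C}}\le\size{t^{k-C-1}}$, then the right-hand side would be at most $\size{t^{k-1}}$,
  which is impossible. This proves the lower bound for $x$ with constant $2C+1$.
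  Finally, the elements of $D^\times$ that satisfy both bounds form a subgroup, and
  $\Loc\setminus\{0\}$ generates $D^\times$.
\end{proof}
In particular, every element of $X$ lies between two of the sizes $\size{t^k}$.

\begin{lemma} \label{lemma:measure}
  Let $F$ be a finite subset of $\Loc\setminus\{0\}$ that contains $1$, $t$, and $t^{-1}$. There is a
  nondecreasing map $\Phi\colon X\to\RR$ with $\Phi(\size{t^k})=k$ for all $k\in\ZZ$ and
  \begin{equation}
    \label{eq:translation}
    \Phi(y\alpha)=\Phi(\size{y})+\Phi(\alpha)\qquad\text{for all }y\in F\text{ and }\alpha\in X.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $X_m\subseteq X$ be the set of sizes of the nonzero elements in the $\CC$-span of all products of $m$
  elements of $F$. Then $yX_m\subseteq X_{m+1}$ for all $y\in F$, and in particular $X_m\subseteq X_{m+1}$.
  By Lemma~\ref{lemma:growth}, the cardinality of $X_m$ is bounded by a polynomial in $m$.
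  For an interval $J={]\alpha,\beta]}$ of $X$ we write $n_m(J)$ for the cardinality of $X_m\cap J$. Then
  \begin{equation}
    \label{eq:counting}
    n_m(J)\le n_{m+1}(yJ)\qquad\text{for all }y\in F.
  \end{equation}
  Put $J_0\coloneqq{]\size{1},\size{t}]}$ and $c_m\coloneqq n_m(J_0)$. The sequence $(c_m)_{m\in\NN}$ is
  positive, nondecreasing, and polynomially bounded. So for every $j\in\NN$ there is $m_j>j$ with
  $c_{m_j+j}\le(1+1/j)\,c_{m_j-j}$, since the sequence would grow exponentially otherwise.
  For fixed $k\in\ZZ$ and large $m$, repeated use of \eqref{eq:counting} with $y=t^{\pm1}$ gives
  \[
    c_{m-|k|}\le n_m(t^kJ_0)\le n_{m+1}(t^kJ_0)\le c_{m+1+|k|}.
  \]
  Hence both $n_{m_j}(t^kJ_0)/c_{m_j}$ and $n_{m_j+1}(t^kJ_0)/c_{m_j}$ tend to $1$ as $j\to\infty$.
  By Lemma~\ref{lemma:cofinal}, every interval $J={]\alpha,\beta]}$ is covered by finitely many of the
  intervals $t^kJ_0$. So $n_{m_j}(J)/c_{m_j}$ is bounded, and
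  \begin{equation}
    \label{eq:negligible}
    \lim_{j\to\infty}\frac{n_{m_j+1}(J)-n_{m_j}(J)}{c_{m_j}}=0,
  \end{equation}
  because the numerator counts the points of $X_{m_j+1}\setminus X_{m_j}$ in $J$.

  Fix a free ultrafilter on $\NN$, and let $\mu(J)$ be the limit of $n_{m_j}(J)/c_{m_j}$ along it.
  As $\mu$ is additive on adjacent intervals, there is a nondecreasing map $\Phi\colon X\to\RR$ with
  $\Phi(\size{1})=0$ and $\Phi(\beta)-\Phi(\alpha)=\mu({]\alpha,\beta]})$ for $\alpha<\beta$.
  It satisfies $\Phi(\size{t^k})=k$. By \eqref{eq:counting} and \eqref{eq:negligible},
  $\mu(J)\le\mu(yJ)$ for $y\in F$. In other words, the function
  \[
    d_y\colon X\to\RR,\qquad d_y(\alpha)\coloneqq\Phi(y\alpha)-\Phi(\alpha)
  \]
  is nondecreasing. Since $d_{t^{-1}}(t\alpha)=-d_t(\alpha)$, the function $d_t$ is constant, with value $1$.
  For any $y\in F$ it follows that $d_y(\size{t^k})=\Phi(\size{t^{-k}yt^k})$, and by
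  Lemma~\ref{lemma:growth} this is the same number for all but finitely many $k\in\ZZ$.
  So $d_y$ is nondecreasing and takes the same value near both ends of $X$. It is therefore constant,
  equal to $d_y(\size{1})=\Phi(\size{y})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:nilpotent}]
  For $x\in D^\times$ let $\kappa(x)$ be the least $k\in\ZZ$ with $\size{x}\le\size{t^k}$, which exists by
  Lemma~\ref{lemma:cofinal}. If $F$ and $\Phi$ are as in Lemma~\ref{lemma:measure}, then
  $\kappa(x)-1\le\Phi(\size{x})\le\kappa(x)$. For $y\in F$ we have $\Phi(\size{y^N})=N\Phi(\size{y})$ by
  \eqref{eq:translation}, and so
  \[
    \tau(y)\coloneqq\lim_{N\to\infty}\frac{\kappa(y^N)}{N}=\Phi(\size{y}).
  \]
  The limit does not depend on $F$, so $\tau$ is defined on all of $\Loc\setminus\{0\}$.
  Given $y,w\in\Loc\setminus\{0\}$, choose $F$ such that it contains $y$, $w$, and $yw$.
  Then \eqref{eq:translation} gives $\tau(yw)=\tau(y)+\tau(w)$, and monotonicity of $\Phi$ shows that
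  $\size{w}\le\size{y}$ implies $\tau(w)\le\tau(y)$. The latter also yields
  $\tau(y+w)\le\max\{\tau(y),\tau(w)\}$ if $y+w\neq0$.

  Thus $-\tau$ restricts to a real-valued valuation of the Noetherian domain $\R$. It extends to a valuation
  of $D$ by $v(y^{-1}w)\coloneqq\tau(y)-\tau(w)$ for $y,w\in\R\setminus\{0\}$, see \cite[Sec.~9.1]{cohn}.
  This valuation is nontrivial because $v(t)=-1$. If $y^{-1}w\in\Ord_P$, then $\size{w}\le\size{y}$ and so
  $v(y^{-1}w)\ge0$. Hence $v$ is weakly compatible with $P$, and it is a $^*$-valuation by
  Proposition~\ref{proposition:valuation}.
\end{proof}

Theorem~\ref{theorem:nilpotent} cannot be improved to the statement that the order ring itself is
invariant. This fails for every formally real $\Env$ except the commutative ones:

\begin{example}
  Let $\mathcal{V}$ be the $^*$-algebra with basis $(\theta^jt_\gamma)_{j\ge0,\,\gamma\in\QQ}$, where $\theta$
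  and all $t_\gamma$ are hermitian, $t_0=1$, and
  \[
    t_\gamma t_\delta=t_{\gamma+\delta},\qquad t_\gamma\,\theta=(\theta+\I\gamma)\,t_\gamma.
  \]
  The hermitian elements $q\coloneqq t_1$ and $p\coloneqq t_{-1/2}\,\theta\,t_{-1/2}$ satisfy
  $pq=\theta-\I/2$ and $qp=\theta+\I/2$. As $\Weyl{1}$ is simple, they generate a copy of $\Weyl{1}$ in
  $\mathcal{V}$, which contains $\theta$. Now let $\C$ be any $^*$-algebra with a Baer ordering. By
  Lemma~\ref{lemma:series}, it extends to a Baer ordering of $\B\coloneqq\C[\theta]$ in which
  $\theta^2<\varepsilon$ for all real $\varepsilon>0$. Since
  $t_\gamma\B t_\delta=\B t_{\gamma+\delta}=t_\eta\B t_\eta$ with $\eta=(\gamma+\delta)/2$, the family
  $(t_\gamma)_{\gamma\in\QQ}$ is a scale of $\C\otimes\mathcal{V}$ over $\B$. Theorem~\ref{theorem:scale} and
  restriction thus give a Baer ordering of $\C\otimes\Weyl{1}$ with the same property of $\theta$.

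  Assume that $\Env$ is formally real and not commutative, so that $r\ge1$ in \eqref{eq:structure}.
  Then $\KK_\herm$ is a formally real field, and any of its orderings is a Baer ordering of $\KK$.
  Applying the construction above $r$ times, and then Lemma~\ref{lemma:ore}, we obtain a Baer ordering $P$ of
  $D$ for which $\theta\coloneqq p_rq_r+\I/2$ lies in $\inft_P$. Then $\theta^{-1}\notin\Ord_P$, whereas
  $(\theta-\I)^{-1}\in\Ord_P$ by Proposition~\ref{proposition:orderring} because $\theta-\I\notin\inft_P$. But
  \[
    q_r\,(\theta-\I)^{-1}\,q_r^{-1}=\theta^{-1},
  \]
  so $\Ord_P$ is not invariant.
\end{example}

\end{document}
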